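\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
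\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\lra}{\longrightarrow}

\title{Singular modular forms on the exceptional domain of type $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct singular holomorphic modular forms on the 16-dimensional exceptional domain, for every $\Q$-form of rank two of the group $E_{6(-14)}$, and we determine all of them. They have weight $3$, which is the least positive weight of a modular form, and the forms of all levels together make up one irreducible representation. Hence the holomorphic minimal representation is automorphic with multiplicity one. Unlike the singular forms on the exceptional tube domain, they vanish at every point cusp. We also use them to produce holomorphic differential forms of degree $11$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\bG$ be a simply connected algebraic group of type $E_6$ over $\Q$, of $\Q$-rank two, such that $\bG(\R)$ is the Hermitian real form $E_{6(-14)}$. There is one such group for each imaginary quadratic field $E$. Let $\D\subset\C^{16}$ be the symmetric domain of $\bG$. A holomorphic modular form is called singular if only degenerate indices occur in its Fourier expansion at a point cusp.

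For classical groups, singular forms and their relation with theta series were studied by Resnikoff \cite{Re}, Freitag \cite{Fr}, Howe \cite{Ho} and Li \cite{Li}. Classical theta series are not available on the two exceptional domains. For the tube domain in $\C^{27}$, Kim \cite{Kim} settled the existence problem by constructing singular forms of weights $4$ and $8$ from Eisenstein series. The domain $\D$ is not of tube type, and as far as we know no singular form on it has been found. Restricting Kim's form to $\D$ gives weight $4$, while a singular form on $\D$ must have weight $3$.

In terms of representations, the problem is whether the holomorphic minimal representation of $\bG(\A)$ is automorphic. Minimal representations have been realized as residues of Eisenstein series for split groups \cite{GRS}, for quaternionic $E_8$ \cite{Gan}, for groups with a parabolic subgroup whose radical is a Jordan algebra \cite{HS}, and for the groups of type $E_6$ attached to cubic Jordan algebras of dimension $9$ \cite{GS2}. None of these groups has the real form $E_{6(-14)}$. In this paper we solve the problem for $\bG$ by writing down the Fourier expansion.

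Let us state the results. The notation is explained in Sections \ref{group} and \ref{modular}. Let $\cM_k$ be the space of modular forms of weight $k$ and of all levels, where the canonical bundle has weight $12$. It is a representation of $\bG(\A_f)$. Let $\bQ=LU$ be the stabilizer of a point cusp. The center $V$ of $U$ is a quadratic space of signature $(1,7)$, and a modular form has an expansion $F=\sum F_v$ over $v\in V^*(\Q)$. Let $\cC$ be the set of non-zero rational vectors on the boundary of the positive cone in $V^*(\R)$. If $v\in\cC$ and $F\in\cM_3$, then $F_v$ lies in a space $\cT_v$ of theta functions in four variables.

Let $\Pi_p$ be the minimal representation of $\bG(\Q_p)$ and put $\Pi_f=\otimes'_p\Pi_p$. We will show that, up to one common scalar, there is a unique family of non-zero linear maps $w_v:\Pi_f\to\cT_v$, $v\in\cC$, such that
\begin{equation}\label{equiv}
w_{\gamma v}(\gamma\phi)=\gamma\cdot w_v(\phi),\qquad \gamma\in\bQ(\Q),\ \phi\in\Pi_f .
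\end{equation}

\begin{theorem}\label{main1}
For every $\phi\in\Pi_f$, the series
\begin{equation}\label{series}
I(\phi)=\sum_{v\in\cC}w_v(\phi)
\end{equation}
converges absolutely and locally uniformly on $\D$, and it is a singular modular form of weight $3$. The map $I:\Pi_f\to\cM_3$ is injective and $\bG(\A_f)$-equivariant.
\end{theorem}

There are no other singular forms:

\begin{theorem}\label{main2}
Let $k$ be a positive integer.
\begin{enumerate}
\item If $k<3$, then $\cM_k=0$.
\item A non-zero form in $\cM_k$ is singular if and only if $k=3$.
\item The map $I:\Pi_f\to\cM_3$ is an isomorphism.
\end{enumerate}
\end{theorem}

Let $\Pi_\infty$ be the irreducible lowest weight representation of $\bG(\R)$ of scalar weight $3$. This is the holomorphic minimal representation.

\begin{corollary}\label{cor}
The representation $\Pi_\infty\otimes\Pi_f$ occurs in $L^2(\bG(\Q)\backslash\bG(\A))$ with multiplicity one, and it is the only representation in the discrete spectrum with infinite component $\Pi_\infty$. Every form of weight $3$ vanishes at all point cusps.
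\end{corollary}

We also obtain a geometric application.

\begin{theorem}\label{main3}
For all sufficiently small congruence subgroups $\Gamma$, the variety $\Gamma\backslash\D$ carries a non-zero holomorphic differential form of degree $11$.
\end{theorem}

\begin{remark}
The real group $E_{6(-14)}$ also has $\Q$-forms of rank one. They have no point cusps. Our argument needs two maximal parabolic subgroups, and we do not know whether forms of weight $3$ exist for those groups.
\end{remark}

The series \eqref{series} is equivariant for $\bQ(\Q)$ by construction. We prove equivariance for the other maximal parabolic subgroup, whose Levi factor contains $SU(5,1)$, by regrouping the series as a Fourier--Jacobi expansion. The number $3$ appears twice. It is the weight of the theta functions attached to the symplectic representation $\wedge^3$ of $SU(5,1)$, and these give the terms of positive index. It is also the weight of the theta lift of the trivial character of $U(1)$ to $SU(5,1)$, and this gives the term of index zero.

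The technique of building a Fourier series from local degenerate Whittaker functionals and testing its automorphy on Fourier--Jacobi coefficients is due to Ikeda and Yamana \cite{IY}; Kim and Yamauchi \cite{KY} carried it out for $E_{7,3}$. For split groups, Kazhdan and Polishchuk \cite{KP} described the automorphic functional on the minimal representation as a sum over rational points together with a constant term. We take the $p$-adic theory from Gan and Savin \cite{GS1,GS2}. The proof of Theorem \ref{main2}(3) uses Weissman's Fourier--Jacobi functor \cite{We} and Torasso's idea \cite{To} of recovering a minimal representation from its restrictions to parabolic subgroups. Global uniqueness theorems in the setting of Jordan algebras were proved by Kobayashi and Savin \cite{KS}.

In Sections \ref{group} and \ref{modular} we describe the group and its modular forms. In Section \ref{whittaker} we construct the maps $w_v$. Section \ref{ball} concerns theta series on $SU(5,1)$, and in Section \ref{FJ} we compute the Fourier--Jacobi expansion of \eqref{series}. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{proofs}, and Theorem \ref{main3} in Section \ref{forms}.

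\section{The exceptional group of type $E_6$}\label{group}

The Tits index of $\bG$ is ${}^2E_{6,2}^{16'}$, and $\bG$ becomes an inner form over an imaginary quadratic field $E$. By the classification over local fields, $\bG$ is quasi-split over every $\Q_p$; see \cite{Ti}. The $\Q$-root system is of type $BC_2$. The positive roots
$$2e_i,\qquad e_1\pm e_2,\qquad e_i\qquad(i=1,2)$$
have multiplicities $1$, $6$, $8$ respectively. Let $M_0$ be the centralizer of the maximal $\Q$-split torus. We name the following unipotent subgroups by listing their roots:
$$Z_i:\ 2e_i,\qquad N_i:\ e_i,\,2e_i,\qquad V_0:\ e_1+e_2,\qquad X^{\pm}:\ \pm(e_1-e_2).$$
Each $N_i$ is a Heisenberg group of dimension $9$ with center $Z_i$.

There are two standard maximal parabolic subgroups. The first is $\bP=MN$, where $N=X^+N_1V_0$ is a Heisenberg group of dimension $21$ with center $Z_1$. The commutator puts $X^+$ and $V_0$ in duality. The derived group $M'$ of $M$ is $SU(\cH)$, where $\cH$ is a Hermitian space over $E$ of signature $(5,1)$. Over $\C$, the group $M'=SL_6$ acts on $N/Z_1$ as $\wedge^3\C^6$. Put
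$$J=M'N,\qquad M_0'=M_0\cap M'.$$
Then $M_0'N_2$ is the stabilizer in $M'$ of an isotropic line, and $M_0'(\Q)$ acts on $Z_2$ through the whole norm group $\Nm(E^\times)$. Let $\nu$ be the character by which $M$ acts on $Z_1$. Let $h:\mathbb{G}_m\to M_0'$ be the coroot of $2e_2$. The element $h(a)$ centralizes $N_1$, acts by $a$ on $V_0$ and $X^-$, and acts by $a^2$ on $Z_2$. In particular,
\begin{equation}\label{comm}
x=h(2)\,x\,h(2)^{-1}x^{-1},\qquad x\in X^- .
\end{equation}

The second is $\bQ=LU$, where $U=N_1N_2V_0$ has center $V=Z_1V_0Z_2$. Note that $U\subset J$. We write elements of $V^*=Z_1^*\oplus V_0^*\oplus Z_2^*$ as $v=(t,b,s)$. The group $L$ acts on $V^*$ by similitudes of a quadratic form
$$q(t,b,s)=ts-q_0(b),$$
where $q_0$ is positive definite, and the derived group of $L$ is $Spin(q)$. The group $L(\R)$ preserves the cone $\Omega^*=\{q>0,\ t>0\}$. Let $\cC$ be the set of non-zero rational points on its boundary, and put $v_1=(1,0,0)$ and $v_2=(0,0,1)$.

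\begin{lemma}\label{useful}
\begin{enumerate}
\item We have $\ker\nu=M'$, $\nu(M_0(\Q_p))=\Q_p^\times$ and $\nu(M_0(\Q))=\Q_{>0}$.
\item Over $\Q$ or $\Q_p$, a vector $v=(t,b,s)$ with $t\ne0$ is conjugate under $X^+$ to $(t,0,q(v)/t)$.
\item The stabilizer of $v_1$ in $\bQ$ is $\bQ_1=M_0'X^-U$.
\item The set $\cC$ is one orbit of $\bQ(\Q)$. Its elements with $t=0$ are the positive multiples of $v_2$.
\item The group $M'(\Q)$ is perfect, and $\bG(\Q)$ is generated by $M'(\Q)$ and $\bQ(\Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The character $\nu$ is the highest root, which is a fundamental weight of $E_6$. Hence $\ker\nu=M'$. Over $\Q_p$, the corresponding simple coroot is a section of $\nu$ with values in $M_0$. We have $\nu(M(\R))=\R_{>0}$, so the Hasse principle for $M'$ gives $\nu(M(\Q))=\Q_{>0}$. Since $M(\Q)=M_0(\Q)M'(\Q)$, we get (1).

Claim (2) follows from the duality between $X^+$ and $V_0$. The stabilizer in $L$ of the line through $v_1$ is $M_0X^-$, and $U$ acts trivially on $V^*$. This gives (3). For (4), use (1), (2), the definiteness of $q_0$, and the Weyl element of $L$ which exchanges $e_1$ and $e_2$.

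The special unitary group of an isotropic Hermitian space over $E$ is generated by its unipotent elements and is perfect. Finally, $\bQ(\Q)$ is a maximal subgroup of $\bG(\Q)$ by the theory of Tits systems, and it does not contain $M'(\Q)$.
\end{proof}

\section{Modular forms on the exceptional domain}\label{modular}

We refer to \cite{Sa} for the realizations of $\D$. The compact dual of $\D$ is the Cayley plane, whose canonical bundle is $\mathcal{O}(-12)$. Let $\cL$ be the restriction of $\mathcal{O}(-1)$ to $\D$, and let $H_k$ be the space of holomorphic sections of $\cL^k$. The group $\bG(\R)$ acts on $H_k$ from the left.

The subgroup $\bQ$ gives a realization as a Siegel domain of the second kind,
$$\D=\{(z,u)\in V(\C)\times\C^8\ |\ Y:=\operatorname{Im}z-H(u,u)\in\Omega\}.$$
Here $\Omega$ is the dual cone of $\Omega^*$, and $H$ is a $V(\C)$-valued Hermitian form on $(U/V)(\R)=\C^8$ whose imaginary part is a multiple of the commutator. The group $\bQ(\R)$ acts by affine maps. We trivialize $\cL$ by a twelfth root of $dz\wedge du$. Then
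$$(g\cdot F)(z,u)=\chi(g)^kF(g^{-1}(z,u)),\qquad g\in\bQ(\R),\ F\in H_k,$$
for a character $\chi$ which is trivial on $U(\R)$ and has absolute value one on arithmetic subgroups.

Write $z=(z_1,z_0,z_2)$ and $u=(u_1,u_2)\in\C^4\times\C^4$ according to the roots. The map $(z,u)\mapsto(z_2,u_2)$ is a projection of $\D$ onto the five-dimensional ball
$$\B=\{(z_2,u_2)\ |\ \operatorname{Im}z_2-|u_2|^2>0\},$$
and $\operatorname{Im}z_2-|u_2|^2=\langle v_2,Y\rangle$. The projection is $J(\R)$-equivariant, with $N(\R)$ acting trivially on $\B$. Let $\ell$ be the tautological line bundle on $\B$, so that $\ell^6$ is the canonical bundle. A modular form of weight $k$ on $\B$ is a holomorphic section of $\ell^k$ fixed by an arithmetic subgroup of $M'(\Q)$.

Put $\e(x)=e^{2\pi\sqrt{-1}x}$ and $\psi(x)=\e(-x)$. The restriction of $\psi$ to $\Q$ extends to a continuous character of $\A_f$. We use the letter $\psi$ also for this character and for its local components. Put $\psi_t(x)=\psi(tx)$ on $Z_1$ and $Z_2$, and $\psi_v(x)=\psi(\langle v,x\rangle)$ on $V$.

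\begin{defin}
We denote by $\cM_k$ the space of all $F\in H_k$ which are fixed by some congruence subgroup of $\bG(\Q)$. Such an $F$ has the Fourier expansion and the Fourier--Jacobi expansion
$$F=\sum_{v\in V^*(\Q)}F_v=\sum_{t\in\Q}F_{[t]},$$
where $V(\R)$ acts on $F_v=f_v(u)\e(\langle v,z\rangle)$ by $\psi_v$, and $Z_1(\R)$ acts on $F_{[t]}$ by $\psi_t$. We call $F$ \emph{singular} if $F_v=0$ for all $v\in\Omega^*$.
\end{defin}

By the Koecher principle \cite{BB}, modular forms on $\D$ and on $\B$ are bounded on Siegel sets, and those of a given weight and level form a finite-dimensional space. Forms of weight zero are constant, and forms of negative weight are zero.

Strong approximation holds for $\bG$, $M'$, $J$ and all unipotent groups. For such a group $R$, a representation of $R(\Q)$ in which every vector is fixed by a congruence subgroup is the same thing as a smooth representation of $R(\A_f)$. We will pass freely between the two. In particular, $\cM_k$ is an admissible representation of $\bG(\A_f)$.

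\begin{lemma}\label{density}
Let $k\neq0$. A modular form of weight $k$ on $\D$ which is fixed by $Z_1(\R)$ is zero. The same holds for a modular form of weight $k$ on $\B$ which is fixed by $Z_2(\R)$.
\end{lemma}
\begin{proof}
The Lie algebra of the stabilizer is non-zero and is normalized by a lattice. By the Borel density theorem, the form is fixed by the whole group. But the isotropy group of a point acts non-trivially on the fibre.
\end{proof}

\section{Degenerate Whittaker functionals}\label{whittaker}

For a representation $\pi$ of a group $R$ and a character $\xi$ of $R$, we write $\pi_{R,\xi}$ for the largest quotient on which $R$ acts by $\xi$. In local statements we write $R$ for $R(\Q_p)$.

\subsection{The non-archimedean case}
Let $E^1$ be the group of elements of norm one in $E$. For $a\in\Q_p^\times$, let $\omega_{a,p}$ be the Weil representation of the dual pair $E^1\times U(\cH)$ attached to a line of discriminant $a$. Since $\dim\cH$ is even, we can and do define the action of $E^1$ by means of the trivial splitting character \cite{Ku}. The action of $M'$ involves no such choice. The mixed model of $\omega_{a,p}$ is the space of Schwartz functions $\Phi$ on $E\otimes\Q_p$ with values in the Weil representation $\omega'$ of $E^1\times U(\cH')$. Here $\cH'$ is the orthogonal complement of a rational hyperbolic plane in $\cH$. We normalize the parameter $a$ so that
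\begin{equation}\label{mixed}
(x\cdot\Phi)(c)=\psi(a\Nm(c)x)\Phi(c),\qquad x\in Z_2 .
\end{equation}
Let $\Sigma_{a,p}$ be the space of $E^1$-coinvariants of $\omega_{a,p}$, that is, the theta lift of the trivial character. It is an irreducible representation of $U(\cH)$, and $(\Sigma_{a,p})_{Z_2,\psi_a}\simeq\omega'$.

The following facts are all that we need to know about $\Pi_p$.

\begin{prop}[Gan--Savin]\label{GS}
The minimal representation $\Pi_p$ of $\bG(\Q_p)$ is irreducible, smooth and infinite-dimensional, and it has the following properties.
\begin{enumerate}
\item For $t\in\Q_p^\times$, the representation $(\Pi_p)_{Z_1,\psi_t}$ of $N$ is irreducible.
\item For $a\in\Q_p^\times$, the representation $\Sigma_{a,p}$ of $M'$ is a quotient of the Jacquet module $(\Pi_p)_N$.
\item For almost all $p$, there is a non-zero vector $\phi_p^0$ fixed by $\bG(\Z_p)$.
\end{enumerate}
\end{prop}

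See \cite{GS1} and \cite[\S8]{GS2}. There $(\Pi_p)_N$ is described as the sum of a character and a twist of the minimal representation of the Levi subgroup, and the latter is obtained from the theta lift of the trivial character of $E^1$ by passing to similitudes. These references treat the adjoint group. The pull-back to $\bG(\Q_p)$ is a finite sum of infinite-dimensional irreducible representations. By Lemma \ref{useful}(1), each of them has non-zero $(Z_1,\psi)$-coinvariants. So there is only one, by (1).

\begin{lemma}\label{local}
\begin{enumerate}
\item If $v\in V^*(\Q_p)$ and $q(v)\neq0$, then $(\Pi_p)_{V,\psi_v}=0$.
\item If $v\in\cC$, then $(\Pi_p)_{V,\psi_v}$ is an irreducible representation of $U$.
\item Fix $v\in\cC$. For almost all $p$, the vector $\phi_p^0$ has non-zero image in $(\Pi_p)_{Z_1,\psi}$ and in $(\Pi_p)_{V,\psi_v}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t\neq0$. By the Stone--von Neumann theorem, $(\Pi_p)_{Z_1,\psi_t}\simeq C_c^\infty(X^+,\rho)$, where $\rho$ is the irreducible representation of $N_1$ with central character $\psi_t$. Evaluation at $0$ identifies the $V_0$-coinvariants with $\rho$. The group $Z_2$ commutes with $N_1$, so it acts on $\rho$ by a character. The elements $h(a)$ also act on $\rho$. Hence this character is invariant under multiplication by squares, and it is trivial. Thus the coinvariants for $v=(t,0,s)$ are $\rho$ if $s=0$, and zero otherwise. Every non-zero $v$ is $L$-conjugate to a vector with $t\neq0$, so (1) and (2) follow from Lemma \ref{useful}(2) and (4).

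Let $p$ be large, and suppose that $\phi_p^0$ maps to zero in $(\Pi_p)_{Z_1,\psi}$. Conjugating by $M(\Z_p)$, we get the same for $\psi_t$ with any $t\in\Z_p^\times$. Then $\phi^0_p$ is fixed by $Z_1(p^{-1}\Z_p)$. As $\bG(\Z_p)$ is a maximal subgroup, $\phi_p^0$ is fixed by $\bG(\Q_p)$, which is absurd. So the image of $\phi_p^0$ in $C_c^\infty(X^+,\rho)$ spans the line of $N(\Z_p)$-fixed vectors, and its value at $0$ is non-zero. This proves (3) for $v_1$. Any $v\in\cC$ equals $\gamma v_1$ for some $\gamma\in\bQ(\Q)$, and $\gamma\in\bG(\Z_p)$ for almost all $p$.
\end{proof}

\subsection{The archimedean case}
At the real place we work with spaces of theta functions. For $t\in\Q_{>0}$, let $\Theta_t$ be the space of $F\in H_3$ on which $Z_1(\R)$ acts by $\psi_t$ and which are fixed by an arithmetic subgroup of $J(\Q)$. It is stable under $J(\Q)$. For $v\in\cC$, let $\cT_v$ be the space of $F\in H_3$ on which $V(\R)$ acts by $\psi_v$ and which are fixed by an arithmetic subgroup of $U(\Q)$. We have $\gamma\cT_v=\cT_{\gamma v}$ for $\gamma\in\bQ(\Q)$.

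We use the following classical fact \cite{Mu}. The theta functions for a fixed positive definite Riemann form, taken for all lattices in a commensurability class, form an irreducible smooth representation of the rational Heisenberg group.

\begin{lemma}\label{theta}
\begin{enumerate}
\item The bundle $\cL$ is $J(\R)$-equivariantly isomorphic to the pull-back of $\ell$.
\item For $t>0$, the space $\Theta_t$ is a non-zero irreducible representation of $N(\Q)$.
\item Let $F\in\cM_k$. Then $F_{[t]}=0$ for $t<0$. For $t>0$ we have a finite sum $F_{[t]}=\sum_\mu f_\mu\theta_\mu$. Here the $f_\mu$ are modular forms of weight $k-3$ on $\B$, and the $\theta_\mu\in\Theta_t$ are linearly independent on every fibre of $\D\to\B$.
\end{enumerate}
\end{lemma}
\begin{proof}
We regard $\D$ as a Siegel domain of the third kind over $\B$ \cite[Chapter III]{Sa}. Each point of $\B$ gives a polarized complex structure on the symplectic space $(N/Z_1)(\R)$. This defines an equivariant holomorphic map from $\B$ to the Siegel upper half space $\mathbb{H}_{10}$. The domain $\D$ is fibred in half planes over the pull-back of $\mathbb{H}_{10}\times\C^{10}$, and $J(\R)$ acts through the Jacobi group of degree $10$.

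Let $\lambda$ be the determinant of the Hodge bundle, pulled back to $\B$. Under the stabilizer of a point of $\B$ we have
$$\wedge^3(\ell\oplus\ell^\perp)=(\ell\otimes\wedge^2\ell^\perp)\oplus\wedge^3\ell^\perp ,\qquad \det\ell^\perp=\ell^{-1}.$$
The two summands are irreducible, with determinants $\ell^{10-4}=\ell^6$ and $\ell^{-6}$. The Hodge bundle is one of them. Since $\lambda$ is semi-positive and the canonical bundle $\ell^6$ of $\B$ is positive, we get
$$\lambda\simeq\ell^6 .$$
The canonical bundle of $\D$ is therefore $\lambda\otimes\ell^6=\ell^{12}$. As $\D$ is simply connected and $J(\R)$ is connected, this implies (1).

Thus $\cL^3$ is an equivariant square root of $\lambda$. It follows that the classical theta series of index $t$ with rational characteristics, multiplied by $\e(tz_1)$, are elements of $H_3$. By their transformation law they lie in $\Theta_t$. They span an irreducible representation $\Theta_t'$ of $N(\Q)$.

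Now let $F'\in H_k$ be fixed by an arithmetic subgroup of $J(\Q)$, and let $Z_1(\R)$ act on it by $\psi_t$, $t\ne0$. On each fibre, $F'$ is a theta function for a fixed lattice in $N(\Q)$. Hence $F'=0$ if $t<0$. If $t>0$, a basis $\{\theta_\mu\}$ of the invariants of this lattice in $\Theta'_t$ restricts to a basis of the theta functions on each fibre. So $F'=\sum f_\mu\theta_\mu$ with unique holomorphic sections $f_\mu$ of $\ell^{k-3}$. An arithmetic subgroup of $M'(\Q)$ fixes $F'$ and all $\theta_\mu$, hence all $f_\mu$. This proves (3). For $k=3$ the $f_\mu$ are constant, so $\Theta_t=\Theta_t'$, which proves (2).
\end{proof}

By (1), we may view sections of $\ell^k$ as elements of $H_k$ fixed by $N(\R)$. The standard trivializations of the two bundles agree up to a constant, because their ratio is a holomorphic function on $\D$ fixed by $U(\R)$.

\begin{lemma}\label{Tv}
For $v\in\cC$, the space $\cT_v$ is an irreducible representation of $U(\Q)$.
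\end{lemma}
\begin{proof}
We may take $v=v_1$. An element of $\cT_{v_1}$ has the form $f(u)\e(z_1)$, where $f$ is a theta function for the Hermitian form $\langle v_1,H\rangle$. This form is positive definite in $u_1$ and does not involve $u_2$. So $f$ is periodic in $u_2$ under a full lattice in $\C^4$, and is independent of $u_2$. Hence $\cT_{v_1}$ is the space of all theta functions in $u_1$, which is irreducible under $N_1(\Q)$.
\end{proof}

\subsection{The global case}
Let $\Pi_f$ be the restricted tensor product of the $\Pi_p$ with respect to the $\phi_p^0$. The coinvariants of $\Pi_f$ are the restricted tensor products of the local coinvariants. By Proposition \ref{GS} and Lemma \ref{local}, $(\Pi_f)_{Z_1,\psi}$ is a non-zero irreducible representation of $N(\Q)$. In the same way $(\Pi_f)_{V,\psi_v}$ is irreducible under $U(\Q)$ if $v\in\cC$, and it is zero if $q(v)\neq0$. The Stone--von Neumann theorem and Schur's lemma now give
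\begin{equation}\label{one}
\dim\Hom_{N(\Q)}(\Pi_f,\Theta_1)=1,\qquad \dim\Hom_{U(\Q)}(\Pi_f,\cT_v)\le1\quad(v\in\cC).
\end{equation}
Fix a non-zero $\beta_1\in\Hom_{N(\Q)}(\Pi_f,\Theta_1)$.

\begin{prop}\label{global}
The map $\beta_1$ is $J(\Q)$-equivariant. There is a unique family of maps $w_v:\Pi_f\to\cT_v$, $v\in\cC$, which satisfies \eqref{equiv} and $w_{v_1}(\phi)=\beta_1(\phi)_{v_1}$. Each $w_v$ is a basis of $\Hom_{U(\Q)}(\Pi_f,\cT_v)$.
\end{prop}
\begin{proof}
The group $M'(\Q)$ acts by conjugation on the line $\Hom_{N(\Q)}(\Pi_f,\Theta_1)$. It is perfect, so it acts trivially. This is the first claim.

Since $V\subset J$, the map $\phi\mapsto\beta_1(\phi)_v$ factors through $(\Pi_f)_{V,\psi_v}$. By Lemma \ref{useful}(2), it vanishes unless $v\in X^+(\Q)v_1$. The remaining maps are conjugate to one another under $X^+(\Q)$. Therefore $w_{v_1}\neq0$.

By construction, $w_{v_1}$ commutes with $M_0'(\Q)$ and $U(\Q)$. The group $\bQ_1(\Q)$ acts on the line $\Hom_{U(\Q)}(\Pi_f,\cT_{v_1})$ by a character, which is trivial on $X^-(\Q)$ by \eqref{comm}. Hence $w_{v_1}$ commutes with all of $\bQ_1(\Q)$. So $w_{\gamma v_1}=\gamma\circ w_{v_1}\circ\gamma^{-1}$ is well defined for $\gamma\in\bQ(\Q)$, and we conclude by Lemma \ref{useful}(4) and \eqref{one}.
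\end{proof}

\section{Theta series on $SU(5,1)$}\label{ball}

A modular form $f$ on $\B$ has an expansion $f=\sum_{s\ge0}f_{(s)}$, where $Z_2(\R)$ acts on $f_{(s)}$ by $\psi_s$. If $f$ has weight $3$ and $s>0$, then $f_{(s)}\in\cT_{sv_2}$. For $a\in\Q_{>0}$, put $\Sigma_a=\otimes'_p\Sigma_{a,p}$.

\begin{prop}\label{unary}
There is a non-zero $M'(\Q)$-equivariant map $\vartheta_a$ from $\Sigma_a$ to the space of cusp forms of weight $3$ on $\B$. The forms in its image satisfy $f_{(s)}=0$ for $s\notin a\Nm(E^\times)$.
\end{prop}
\begin{proof}
Consider the global theta lift of the trivial character of $E^1$, with respect to the additive character of $\A/\Q$ with finite part $\psi$.

At the real place, the Fock model is $\C[\xi_1,\dots,\xi_5,\eta]$; see \cite{KV}. Up to a common sign, $E^1(\R)$ acts on $\xi^\alpha\eta^j$ with weight $|\alpha|-j+2$, where $2=(5-1)/2$. The invariants form an irreducible Harish-Chandra module. It contains $\eta^2$, which is killed by the lowering operators $\partial^2/\partial\xi_i\partial\eta$. The group $S(U(5)\times U(1))$ acts on $\eta^j$ by the character of weight $\frac12+\frac12+j$. So $\eta^2$ is an extreme vector of weight $3$. It is holomorphic rather than antiholomorphic, since $a>0$ in \eqref{mixed}. For a finite Schwartz function $\Phi_f$, the theta lift of $\eta^2\otimes\Phi_f$ is thus a modular form of weight $3$. It depends only on the image of $\Phi_f$ in $\Sigma_a$. This defines $\vartheta_a$.

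In the mixed model the theta distribution is $\Phi\mapsto\sum_{c\in E}\theta'(\Phi(c))$, where $\theta'$ is the theta distribution on $\omega'$. By \eqref{mixed}, the term $c$ contributes to the index $s=a\Nm(c)$. The space $\cH'$ is definite of dimension $4$, so $E^1(\R)$ acts on $\omega'_\infty$ with the weights $|\alpha|+2\ne0$. Hence the term $c=0$ disappears on integration over $E^1(\Q)\backslash E^1(\A)$. This proves the claim on the indices. It also proves cuspidality, since $M'(\Q)$ is transitive on the cusps.

The coefficient of index $a$ of the lift of $\Phi$, evaluated at the identity, unfolds to
$$\int_{E^1(\A)}\theta'\big((g\Phi)(1)\big)\,dg .$$
Take $\Phi=\Phi_1\otimes\Phi'$ with $\theta'(\Phi')\ne0$. Let $\Phi_1\geq0$ be concentrated near $1$ at a large finite set of places, and be the characteristic function of the integers elsewhere. Then the integral is non-zero. So the global lift is non-zero. Its infinite component is generated by $\eta^2$, and therefore $\vartheta_a\neq0$.
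\end{proof}

\section{Fourier--Jacobi expansions}\label{FJ}

We group the terms of \eqref{series} according to the first coordinate $t$ of $v$.

\subsection{The terms of positive index}
For $t\in\Q_{>0}$, choose $m\in M_0(\Q)$ with $mv_1=tv_1$, and put
$$\beta_t=m\circ\beta_1\circ m^{-1}:\Pi_f\lra\Theta_t .$$
This map is surjective. It is $J(\Q)$-equivariant, because $m$ normalizes $J$.

\begin{lemma}\label{positive}
We have $\beta_t(\phi)=\sum_v w_v(\phi)$, where $v$ runs over the elements of $\cC$ with first coordinate $t$.
\end{lemma}
\begin{proof}
By \eqref{equiv}, we may assume that $t=1$. We saw in the proof of Proposition \ref{global} that only the vectors $v=xv_1$ with $x\in X^+(\Q)$ occur in $\beta_1(\phi)$. For these,
$\beta_1(\phi)_{xv_1}=x\cdot\big(\beta_1(x^{-1}\phi)_{v_1}\big)=w_{xv_1}(\phi)$.
\end{proof}

\subsection{The term of index zero}

\begin{lemma}\label{zero}
For $\phi\in\Pi_f$, the series $\beta_0(\phi)=\sum_{s\in\Q_{>0}}w_{sv_2}(\phi)$ is the expansion of a cusp form of weight $3$ on $\B$. The map $\beta_0$ is $J(\Q)$-equivariant.
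\end{lemma}
\begin{proof}
Fix $a\in\Q_{>0}$. Proposition \ref{GS}(2) gives $J$-equivariant surjections $r_{a,p}:\Pi_p\to\Sigma_{a,p}$, where $N$ acts trivially on the target. The induced map
$$(\Pi_p)_{V,\psi_{av_2}}\lra(\Sigma_{a,p})_{Z_2,\psi_a}$$
is a surjection from an irreducible representation of $U$ onto a non-zero one, so it is bijective. By Lemma \ref{local}(3), we have $r_{a,p}(\phi_p^0)\neq0$ for almost all $p$. For almost all $p$, the representation $\Sigma_{a,p}$ embeds in an unramified principal series, so its $M'(\Z_p)$-fixed vectors form a line. After scaling the $r_{a,p}$, we thus obtain a $J(\Q)$-equivariant surjection $r_a:\Pi_f\to\Sigma_a$.

For $s\in a\Nm(E^\times)$, the map $\phi\mapsto\vartheta_a(r_a\phi)_{(s)}$ belongs to $\Hom_{U(\Q)}(\Pi_f,\cT_{sv_2})$. By Proposition \ref{global}, it equals $c(s)w_{sv_2}$ for a constant $c(s)$. Both $\vartheta_a\circ r_a$ and the family $\{w_{sv_2}\}$ are equivariant for $M_0'(\Q)$, which acts transitively on $a\Nm(E^\times)$. Hence $c(s)=c(a)$ for all such $s$. Since $\vartheta_a\ne0$, we have $c(a)\neq0$. Therefore
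\begin{equation}\label{boundary}
\beta_0(\phi)=\sum_{a\in\Q_{>0}/\Nm(E^\times)}c(a)^{-1}\vartheta_a(r_a\phi).
\end{equation}
For fixed $\phi$, the forms on the right have a common level and their sets of indices are disjoint. So the non-zero ones are linearly independent in a finite-dimensional space, and the sum is finite. Each term is a cusp form and is $J(\Q)$-equivariant in $\phi$.
\end{proof}

\subsection{Convergence}

\begin{lemma}\label{conv}
The series \eqref{series} converges absolutely and locally uniformly on $\D$.
\end{lemma}
\begin{proof}
Let $f$ be a cusp form of weight $3$ on $\B$, and put $y=\langle v_2,Y\rangle$. Then $y^{3/2}|f|$ is bounded, and the same bound holds for $y^{3/2}|f_{(s)}|$. The function $e^{2\pi sy}|f_{(s)}|$ does not depend on $z_2$. Evaluating it at $y=1/s$, we get
\begin{equation}\label{hecke}
|f_{(s)}|\ll s^{3/2}e^{-2\pi\langle sv_2,Y\rangle}.
\end{equation}

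Let $\Gamma$ be a congruence subgroup fixing $\phi$. Then $w_v(\phi)=0$ unless $v$ lies in the lattice $\Lambda$ dual to $\Gamma\cap V$. The group $\Gamma\cap L$ has finitely many orbits on the rational isotropic lines. So there are finitely many $\gamma_i\in L(\Q)$ such that every $v\in\cC$ can be written as $v=s\gamma\gamma_iv_2$ with $\gamma\in\Gamma\cap L$ and $s>0$. Then
$$w_v(\phi)=\gamma\gamma_i\cdot w_{sv_2}(\gamma_i^{-1}\phi).$$
Since $\gamma$ preserves $\Lambda$, the length of $\gamma\gamma_iv_2$ is bounded below, so that $s\ll\|v\|$. We apply \eqref{hecke} to the forms $\beta_0(\gamma_i^{-1}\phi)$ and use $|\chi(\gamma)|=1$. This gives
$$|w_v(\phi)(z,u)|\ll\|v\|^{3/2}e^{-2\pi\langle v,Y\rangle}.$$
On a compact subset of $\D$ we have $\langle v,Y\rangle\gg\|v\|$ for $v\in\cC$. The lemma follows.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\subsection{Proof of Theorem \ref{main1}}
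By Lemma \ref{conv}, we have $I(\phi)\in H_3$. By \eqref{equiv}, the identity
\begin{equation}\label{aut}
I(\gamma\phi)=\gamma\cdot I(\phi)
\end{equation}
holds for $\gamma\in\bQ(\Q)$. Lemmas \ref{positive} and \ref{zero} give
$$I(\phi)=\beta_0(\phi)+\sum_{t\in\Q_{>0}}\beta_t(\phi),$$
and every term is equivariant for $M'(\Q)$. By Lemma \ref{useful}(5), the identity \eqref{aut} holds for all $\gamma\in\bG(\Q)$. Since $\phi$ is fixed by a congruence subgroup, so is $I(\phi)$. Thus $I(\phi)\in\cM_3$, and it is singular by construction. Finally, $I\neq0$ because $w_{v_1}\neq0$, and $\Pi_f$ is irreducible. Hence $I$ is injective.

\subsection{Proof of Theorem \ref{main2}(1) and (2)}
Let $F\in\cM_k$ be non-zero, with $k>0$. By Lemmas \ref{density} and \ref{theta}(3), there is $t>0$ such that $F_{[t]}=\sum f_\mu\theta_\mu$ is non-zero. The $f_\mu$ have weight $k-3$, so $k\ge3$. This proves (1).

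By Lemma \ref{positive} and the surjectivity of $\beta_t$, only vectors with $q(v)=0$ occur in the Fourier expansion of an element of $\Theta_t$. If $k=3$, then $F_{[t]}\in\Theta_t$ for every $t>0$, and hence $F$ is singular.

Conversely, let $F$ be singular. The part of $F_{[t]}$ which is supported on the vectors with $q(v)=ts$ is $\sum_\mu (f_\mu)_{(s)}\theta_\mu$. It vanishes for $s>0$. Since the $\theta_\mu$ are linearly independent on the fibres, each $f_\mu$ is fixed by $Z_2(\R)$. Lemma \ref{density} shows that $k-3=0$.

\subsection{Square integrability}\label{L2}
Let $F\in\cM_3$. On a Siegel set, let $y_1,y_2$ be the values of the roots $2e_1,2e_2$. Both are bounded below. The square of the invariant norm of $F$ is $O((y_1y_2)^3)$. The sum of the positive roots, with multiplicities, is $22e_1+10e_2$. So the integral of this square over the Siegel set is bounded by a multiple of
$$\int_{y_1,y_2\ge c}y_1^{3-11}y_2^{3-5}\,\frac{dy_1}{y_1}\frac{dy_2}{y_2}<\infty .$$
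The same holds for all rational translates of $F$. Hence $F$ is square integrable, and the Petersson product makes $\cM_3$ a unitarizable admissible representation. It is therefore a direct sum of irreducible representations $\otimes'_p\pi_p$ with unitarizable components. In particular, $\Pi_p$ is unitarizable by Theorem \ref{main1}.

\subsection{A local uniqueness statement}
We fix $p$ and write $\Pi=\Pi_p$.

\begin{lemma}\label{unique}
Let $\pi$ be an irreducible unitarizable smooth representation of $\bG(\Q_p)$. Suppose that $\pi_{Z_1,\psi}\simeq\Pi_{Z_1,\psi}\otimes\mathfrak m$ as representations of $J$, where $\mathfrak m\ne0$ has the trivial action. Then $\pi\simeq\Pi$.
\end{lemma}
\begin{proof}
For $R=Z_1$ or $V$, let $\pi(R)$ be the kernel of $\pi\to\pi_R$. By \cite{BZ}, it is the space of compactly supported sections of a sheaf on the set of non-trivial characters of $R$, whose stalks are the twisted coinvariants. The group $\bP$ is transitive on the non-trivial characters of $Z_1$, with stabilizer $J$. By the hypothesis and Lemma \ref{local}(1), we have $\pi_{V,\psi_v}=0$ if $q(v)\neq0$. The non-zero vectors with $q(v)=0$ form one orbit of $\bQ$. Hence
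$$\pi(Z_1)=\ind_J^{\bP}(\pi_{Z_1,\psi}),\qquad \pi(V)=\ind_{\bQ_1}^{\bQ}(\pi_{V,\psi_{v_1}}),$$
with unnormalized compact induction. The same formulas hold for $\Pi$.

Choose a non-zero vector in $\mathfrak m$. It gives an injective $\bP$-map $A:\Pi(Z_1)\to\pi(Z_1)$. We also have
$$\Hom_U(\Pi_{V,\psi_{v_1}},\pi_{V,\psi_{v_1}})=\mathfrak m .$$
The group $\bQ_1$ acts on this space. The subgroup $M_0'U$ acts trivially by the hypothesis, and then $X^-$ acts trivially by \eqref{comm}. So the same vector gives a $\bQ$-map $A':\Pi(V)\to\pi(V)$. The maps $A$ and $A'$ agree on the stalk at $v_1$, and $\bP\cap\bQ$ is transitive on the vectors with $q(v)=0$ and $t\neq0$. Hence $A'$ extends $A$.

A $\bP$-invariant Hermitian form on $\Pi(Z_1)$ is invariant under $Z_1$, so it is supported on the diagonal of $(J\backslash\bP)^2$. By Frobenius reciprocity, it is determined by an $N$-invariant Hermitian form on the Heisenberg representation $\Pi_{Z_1,\psi}$. Thus it is unique up to a scalar. In the same way, a $\bQ$-invariant Hermitian form on $\Pi(V)$ is unique up to a scalar. So $A$ and $A'$ are multiples of isometries.

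By the Howe--Moore theorem, the completion of $\Pi$ has no non-zero vector fixed by $Z_1$. Hence $\Pi(Z_1)$ is dense in it. Therefore $A$ and $A'$ extend to one and the same non-zero bounded operator between the completions. It commutes with $\bP$ and $\bQ$, which generate $\bG(\Q_p)$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{main2}(3) and Corollary \ref{cor}}
The map $F\mapsto F_{[1]}$ from $\cM_3$ to $\Theta_1\simeq(\Pi_f)_{Z_1,\psi}$ is $J(\A_f)$-equivariant. It induces a map
\begin{equation}\label{kirillov}
\cM_3\lra\Ind_{J(\A_f)}^{\bP(\A_f)}\Theta_1,\qquad F\longmapsto\big(g\mapsto(g\cdot F)_{[1]}\big).
\end{equation}
If $F$ is in the kernel, then $F_{[t]}=0$ for all $t>0$ by Lemma \ref{useful}(1), and so $F=0$ by Lemmas \ref{theta}(3) and \ref{density}. Thus \eqref{kirillov} is injective.

Let $\pi=\otimes'_p\pi_p$ be an irreducible summand of $\cM_3$, and fix $p$. By the injectivity of \eqref{kirillov}, we have $(\pi_p)_{Z_1,\psi}\neq0$, and $\pi_p$ embeds in $\Ind_{J(\Q_p)}^{\bP(\Q_p)}\Xi$. Here $\Xi$ is the space of $J(\Q_p)$-smooth vectors among the functions from $\bP(\A_f^p)$ to $\Theta_1$. It is contained in a product of copies of $\omega=(\Pi_p)_{Z_1,\psi}$. Taking coinvariants is exact, and evaluation at the identity identifies $(\Ind\Xi)_{Z_1,\psi}$ with $\Xi$. So $(\pi_p)_{Z_1,\psi}$ embeds $J$-equivariantly in a product of copies of $\omega$.

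By the Stone--von Neumann theorem,
$$(\pi_p)_{Z_1,\psi}=\omega\otimes\mathfrak m,\qquad \mathfrak m=\Hom_N(\omega,(\pi_p)_{Z_1,\psi}).$$
The space $\mathfrak m$ embeds in a product of copies of $\Hom_N(\omega,\omega)=\C$, so $J$ acts trivially on it. Lemma \ref{unique} gives $\pi_p\simeq\Pi_p$. Hence $\cM_3$ is a direct sum of copies of $\Pi_f$.

Using \eqref{kirillov} once more, we see that the map
$$\Hom_{\bG(\A_f)}(\Pi_f,\cM_3)\lra\Hom_{N(\Q)}(\Pi_f,\Theta_1)$$
is injective. The target has dimension one by \eqref{one}. This proves Theorem \ref{main2}(3).

The embeddings of $\Pi_\infty$ in $L^2(\Gamma\backslash\bG(\R))$ correspond, through their lowest weight vectors, to the square integrable modular forms of weight $3$ for $\Gamma$. So the first assertion of Corollary \ref{cor} follows from Theorem \ref{main2}(3) and Section \ref{L2}. The second holds because \eqref{series} has no term with $v=0$, and $\bG(\Q)$ is transitive on the point cusps.

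\section{Holomorphic differential forms of degree $11$}\label{forms}

We prove Theorem \ref{main3} by taking a Rankin--Cohen bracket of two singular forms. Write $\mathfrak g_\C=\mathfrak p^-\oplus\mathfrak k_\C\oplus\mathfrak p^+$ for a maximal compact subgroup $K$ of $\bG(\R)$. Number the simple roots of a compact Cartan subgroup as in Bourbaki, so that $\mathfrak p^+$ is spanned by the positive roots involving $\alpha_1$. Let $\varpi_i$ be the fundamental weights. The highest root is $\delta=\varpi_2$, and the sum of the sixteen roots in $\mathfrak p^+$ is $12\varpi_1$.

Among these roots, $\delta$ pairs with $\delta^\vee$ to $2$, ten pair to $1$, and five pair to $0$. The wedge product of the first eleven root vectors is a highest weight vector in $\wedge^{11}\mathfrak p^+$, of some weight $a\varpi_1+b\varpi_2$. The last five roots are those of the radical of the parabolic subgroup of type $(1,5)$ in $SL_6$, so their sum pairs with $\alpha_1^\vee$ to $6$. Hence $a=12-6=6$. Pairing with $\delta^\vee$ gives $a+2b=12$. Thus $\wedge^{11}\mathfrak p^+$ contains the $K$-type of highest weight $6\varpi_1+3\delta$.

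We regard $F\in\cM_3$ as a function on $\bG(\R)$ which is killed by $\mathfrak p^-$ and on which $K$ acts by the character $3\varpi_1$. Let $y\in\mathfrak p^+$ and $\bar y\in\mathfrak p^-$ be root vectors for $\delta$ and $-\delta$, normalized so that
\begin{equation}\label{sl2}
\bar y\,y^jF=j(j+2)\,y^{j-1}F .
\end{equation}
For $F_1,F_2\in\cM_3$, put
$$[F_1,F_2]=\sum_{j=0}^3\frac{(-1)^j\,(y^jF_1)(y^{3-j}F_2)}{j!\,(j+2)!\,(3-j)!\,(5-j)!}.$$
By \eqref{sl2}, this function is killed by $\bar y$. If $x$ is a root vector for any other root in $\mathfrak p^-$, then $[x,y]$ is zero or a compact root vector which commutes with $y$. So $x$ kills every $y^jF_i$. Hence $[F_1,F_2]$ is killed by $\mathfrak p^-$. It is also killed by the positive compact root vectors, and it has weight $6\varpi_1+3\delta$. If it is non-zero, it therefore defines a non-zero $K$-map
$$\wedge^{11}\mathfrak p^+\lra C^\infty(\Gamma\backslash\bG(\R))$$
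whose image is killed by $\mathfrak p^-$, for any $\Gamma$ fixing $F_1$ and $F_2$. Such a map is a holomorphic $11$-form on $\Gamma\backslash\D$.

It remains to find $F_1,F_2$ with $[F_1,F_2]\neq0$. For this it is enough to know that the four linear forms $F\mapsto(y^jF)(1)$, $0\le j\le3$, on $\cM_3$ are linearly independent. Suppose that $\sum c_j(y^jF)(1)=0$ for all $F\in\cM_3$. Since $\cM_3$ is stable under the dense subgroup $\bG(\Q)$ of $\bG(\R)$, we get $\sum c_jy^jF=0$ identically. By Theorem \ref{main1} we can take $F\neq0$. Then the functions $y^jF$ are non-zero by \eqref{sl2}, and they have distinct weights. So all $c_j$ vanish, and Theorem \ref{main3} follows.

\end{document}
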